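\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bM}{\mathbf M}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\Sym}{\R^{3\times3}_{\rm sym}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}

\title[Dynamics of viscoelastic ribbons]{Dynamics of viscoelastic ribbons derived from nonlinear thin-walled beams in the bending regime}
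\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive a one-dimensional theory for large motions of viscoelastic ribbons from the three-dimensional frame-indifferent Kelvin--Voigt system, with or without inertia. The beam has width $h$ and thickness $\delta\ll h$, its energy has the bending scaling, and $h^2/\delta\to\lambda\in[0,\infty)$. Convergence holds on every bounded time interval, for loads and data of any size, and for arbitrary elasticity and viscosity tensors. The limit couples Kirchhoff's balance laws with an evolution equation for the cross-section. For $\lambda>0$ its energy is not convex in the curvatures, and it can exceed the static $\Gamma$-limit along solutions that start at rest. The proof therefore cannot use evolutionary $\Gamma$-convergence. It rests on a blow-up at the scale of the width and on a Liouville theorem for viscoelastic von K\'arm\'an plates on an infinite strip.
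\end{abstract}

\maketitle

\section{Introduction}

A ribbon is a beam whose cross-section is itself thin. Its effective behavior depends on three small quantities: the width $h$, the thickness $\delta\ll h$, and the typical strain $\varepsilon$. For elastic materials, {\sc Freddi, Mora, and Paroni} \cite{FMP1,FMP2} obtained a hierarchy of one-dimensional theories from the rigidity estimate of \cite{FJM1}. Building on \cite{FK,FM1}, {\sc Friedrich and Machill} \cite{FM2} carried a part of this hierarchy over to Kelvin--Voigt viscoelasticity. They showed that quasistatic evolutions converge to a von K\'arm\'an beam model if $\varepsilon/\delta^2$ stays bounded. In this range all rotations are infinitesimal. Their theorem also needs a strain-gradient term of a definite size and a compatibility condition, which essentially means zero Poisson's ratio. They leave open the range $\varepsilon/\delta^2\to\infty$, and they name the combination of inertia and viscosity as a further problem.

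This paper addresses both questions in the bending scaling $\varepsilon=\delta$, where the ribbon turns and twists through large angles. On $\Omega_h=(0,\ell)\times(-\frac h2,\frac h2)\times(-\frac\delta2,\frac\delta2)$ we consider
\begin{equation}\label{eq:3D}
\rho\delta^2\,\partial_t^2w-{\rm div}\big(DW(\nabla w)-\zeta\,{\rm div}\,DP(\nabla^2w)+\partial_{\dot F}\mathcal R(\nabla w,\partial_t\nabla w)\big)=\delta^2f_h .
\end{equation}
The stored energy $W$ and the dissipation potential $\mathcal R$ are frame indifferent. The value $\rho=0$ gives the quasistatic problem, and $\zeta=0$ gives a simple material. The beam is clamped at one end and free elsewhere.

We prove that, if $h^2/\delta\to\lambda<\infty$, solutions converge to an inextensible curve $y$ with an orthonormal frame $(d_1,d_2,d_3)$, $d_1=y'$. The frame has bending curvature $\kappa$, twist $\tau$, and no in-plane curvature. It obeys Kirchhoff's equations
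\begin{equation}\label{eq:kirchhoff}
\rho\,\partial_t^2y=n'+f,\qquad \mathsf m'+d_1\times n+d_2\times g=0,
\end{equation}
where $f$ and $g$ are the applied force and couple. The new part is the constitutive law for $m=(-\mathsf m\cdot d_2,\mathsf m\cdot d_1)$. To display it, take the simplest material, whose linearized stress is $\mathcal D=Y+\mu\partial_t$ applied to the strain. Each cross-section then carries a transverse curvature $\gamma(x_2)$, an axial strain $e(x_2)$, and a stress function $\Phi\in H^2_0(-\hf,\hf)$, and
\begin{equation}\label{eq:simple}
\begin{gathered}
\partial_2^2e=\lambda(\tau^2-\kappa\gamma),\qquad \partial_2^2\Phi=\mathcal De,\qquad \tfrac1{12}\mathcal D\gamma=\lambda\kappa\Phi,\\
m_1=\tfrac1{12}\mathcal D\kappa-\lambda\int\gamma\Phi\dd x_2,\qquad m_2=\tfrac16\mathcal D\tau+2\lambda\tau\int\Phi\dd x_2 .
\end{gathered}
\end{equation}
For $\lambda>0$ this law is nonlinear and has memory, even though Poisson's ratio is zero. Its stationary version is the cross-sectional problem from which {\sc Audoly and Neukirch} \cite{AN} obtained their extensible ribbon model by a formal expansion. The law for general materials is \eqref{eq:law} below, and the convergence result is Theorem~\ref{thm:main}.

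The main obstacle is a lack of convexity. A strongly twisted ribbon lowers its energy when $\kappa$ oscillates in sign; this mechanism is behind the corrected Sadowsky functional of \cite{FHMP}. The static $\Gamma$-limit takes such oscillations into account. We show that they do not develop in finite time, so that the evolution follows the unrelaxed energy. In fact, a ribbon twisted from rest can store an arbitrarily large multiple of the energy needed to produce its limiting shape (Theorem~\ref{thm:gap}). The scheme of \cite{SS}, on which \cite{FK,FM1,FM2} are based, yields convergence of the energies to the $\Gamma$-limit at all times. Its conclusion is thus false in our regime.

The closest result for large rotations is due to {\sc Neukamm and Richter} \cite{NR}. They treat quasistatic rods with a cross-section of fixed shape, using second and third gradients, and they point to the removal of these terms as an open problem. Their cross-sectional problem is linear, and their limit is driven by the $\Gamma$-limit. As in \cite{CR,NR}, our model keeps the correctors as internal variables, and so it needs no compatibility condition. Elastic plates and rods with inertia and small displacements are treated in \cite{AMM,AA}. For equilibria of rods in the bending regime we refer to \cite{MM}.

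Our proof works directly with the equations. We magnify the beam by $1/h$ around a point of the centerline and follow the local rotation. The test functions are built from the unknown deformation and are exactly rigid beyond the magnified region. The limit is a viscoelastic von K\'arm\'an plate on an infinite strip, loaded only by the moment that the rest of the beam transmits. We then show that such a plate remains translation invariant if it is so initially and if its dissipation grows at most linearly (Theorem~\ref{thm:liouville}). The blow-up is in the spirit of \cite{FoM}. The Liouville theorem combines a relative energy estimate, as in \cite{Daf}, with a growth argument familiar from flows in channels \cite{LS}.

Three limitations should be stated. The case $\lambda=\infty$ is not covered. For $\rho=0$ the theorem applies to all weak solutions with $0\le\zeta\ll\delta^2$, but we assert their existence only for $h\delta^p\ll\zeta\ll\delta^2$, where $p$ is the growth exponent of $P$. For $\rho>0$ we need a local smallness condition on the solutions, which we verify in that same range, and we do not prove uniqueness for the limit problem.

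Section~\ref{sec:model} contains the models and the results. Section~\ref{sec:rig} provides the rigidity estimates, and Section~\ref{sec:1D} studies the cross-section and the strip. We pass to the limit in Section~\ref{sec:limit} and prove the theorems in Section~\ref{sec:proofs}. Initial data and three-dimensional solutions are constructed in the appendix.

\subsection*{Notation}
A dot denotes the time derivative, and $\|\cdot\|$ is the $L^2$-norm on the rescaled domain $\Omega$. We identify $\R^2$ with $\R^2\times\{0\}$ and set $K(\xi)=e_3\otimes\xi-\xi\otimes e_3$ for $\xi\in\R^2$. The upper left $2\times2$ block of a matrix $G$ is $G''$. For symmetric $2\times2$ fields, $\cof A=({\rm tr}A)\Id-A$ and $\curl\curl E=\partial_2^2E_{11}+\partial_1^2E_{22}-2\partial_1\partial_2E_{12}$. Constants $c,C>0$ do not depend on $h$.

\section{The model and main results}\label{sec:model}

\subsection{The three-dimensional model}
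Fix $T>0$ and $\rho\ge0$. The parameters $\delta=\delta_h>0$ and $\zeta=\zeta_h\ge0$ satisfy
\begin{equation}\label{eq:scal}
\delta/h\to0,\qquad h^2/\delta\to\lambda\in[0,\infty),\qquad \zeta/\delta^2\to0\qquad\text{as }h\to0 .
\end{equation}
By frame indifference, $W(F)=\hat W(\mathsf E)$ and $\mathcal R(F,\dot F)=\hf\V(\mathsf E)\dot{\mathsf E}:\dot{\mathsf E}$, where $\mathsf E=\hf(F^\top F-\Id)$. We assume the following, with $p>3$:
\begin{equation}\label{eq:ass}
\begin{aligned}
&\hat W\in C^1(\Sym)\text{ is $C^2$ near $0$},\quad \hat W(0)=0,\quad \hat W(\mathsf E)\ge c|\mathsf E|^2,\quad |D\hat W(\mathsf E)|\le C|\mathsf E|;\\
&\V(\mathsf E)\text{ is a symmetric operator on $\Sym$, continuous in $\mathsf E$, with }c\le\V\le C;\\
&P\text{ is convex, $C^1$, frame indifferent},\quad c|Z|^p\le P(Z)\le C|Z|^p,\quad |DP(Z)|\le C|Z|^{p-1}.
\end{aligned}
\end{equation}
The tensors $\C_W=D^2\hat W(0)$ and $\C_D=\V(0)$ are positive definite on $\Sym$. No relation between them is required.

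Let $I=(0,\ell)$, $\omega=(-\hf,\hf)^2$, $\Omega=I\times\omega$, and $\Gamma=\{0\}\times\omega$. We put $y_h(x)=w(x_1,hx_2,\delta x_3)$ and $\nabla_h=(\partial_1,h^{-1}\partial_2,\delta^{-1}\partial_3)$. A deformation $y_h\in W^{1,4}(\Omega;\R^3)$ is \emph{admissible} if $y_h=(0,hx_2,\delta x_3)$ on $\Gamma$ and $\det\nabla_hy_h>0$ a.e., and if $y_h\in W^{2,p}$ in case $\zeta>0$. Its gradient, scaled strain, scaled stress, and energy are
\begin{gather*}
F_h=\nabla_hy_h,\qquad G_h=\frac{F_h^\top F_h-\Id}{2\delta},\qquad \Sigma_h=\frac1\delta D\hat W(\delta G_h)+\V(\delta G_h)\dot G_h,\\
\cE_h(y_h)=\frac1{\delta^2}\int_\Omega\hat W(\delta G_h)+\zeta P(\nabla_h^2y_h)\dd x .
\end{gather*}
The load is $f_h=f+12h^{-1}x_2\,g$ with $f,g\in W^{1,\infty}(0,T;L^\infty(I;\R^3))$.

\begin{definition}\label{def:weak}
A \emph{weak solution} with data $(y_h^0,v_h^0)$ is a curve $y_h\in C([0,T];H^1)$ of admissible deformations with $y_h(0)=y_h^0$ and $G_h\in H^1(0,T;L^2)$ that has the following properties. If $\rho>0$, then $\dot y_h$ is weakly continuous with values in $L^2$. The identity
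\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^T\!\!\int_\Omega\frac1\delta F_h\Sigma_h:\nabla_h\varphi+\frac\zeta{\delta^2}DP(\nabla_h^2y_h):\nabla_h^2\varphi&=\cL_h(\varphi),\\
\cL_h(\varphi)&:=\int_0^T\!\!\int_\Omega\big(\rho\,\dot y_h\cdot\dot\varphi+f_h\cdot\varphi\big)+\rho\int_\Omega v_h^0\cdot\varphi(0),
\end{aligned}
\end{equation}
holds for all $\varphi\in L^\infty(0,T;W^{1,4})$ that vanish on $\Gamma$ and near $t=T$, where in addition $\varphi\in L^\infty(0,T;W^{2,p})$ if $\zeta>0$ and $\varphi\in H^1(0,T;L^2)$ if $\rho>0$. Finally, for every $t$,
\begin{equation}\label{eq:ei}
\frac\rho2\|\dot y_h(t)\|^2+\cE_h(y_h(t))+\int_0^t\!\!\int_\Omega\V\dot G_h:\dot G_h\le\frac\rho2\|v_h^0\|^2+\cE_h(y_h^0)+\Big[\int_\Omega f_h\cdot y_h\Big]_0^t-\int_0^t\!\!\int_\Omega\dot f_h\cdot y_h .
\end{equation}
\end{definition}

We consider admissible data such that, for some $G_0\in L^2(\Omega;\Sym)$ and $v_0\in L^2(I;\R^3)$,
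\begin{equation}\label{eq:data}
G_h(0)\to G_0\ \text{ in }L^2(\Omega),\qquad \frac\zeta{\delta^2}\int_\Omega P(\nabla_h^2y_h^0)\to0,\qquad v_h^0\wto v_0\ \text{ in }L^2(\Omega).
\end{equation}
The undeformed state is an example. In the presence of inertia we also use the condition
\begin{equation}\tag{K}\label{K}
y_h\in H^1(0,T;H^1),\qquad \sup_{t}\,\sup_{D}\,\min_{Q\in SO(3)}\|\nabla w(t)-Q\|_{L^\infty(D)}\to0,
\end{equation}
where $D$ runs through the cubes of side $\delta$ in $\Omega_h$.

\begin{proposition}[Solutions in the three-dimensional setting]\label{prop:ex}
Assume \eqref{eq:scal}, \eqref{eq:ass}, \eqref{eq:data}, and $\zeta/(h\delta^p)\to\infty$. Then weak solutions exist for small $h$, and they can be chosen to satisfy \eqref{K}.
\end{proposition}

These solutions have uniformly small strain. Only the behavior of $\hat W$ and $\V$ near $0$ matters for them, so the growth conditions in \eqref{eq:ass} are no restriction in this range.

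\subsection{The one-dimensional model}
The state of a cross-section is a strain field in $H=L^2(\omega;\Sym)$. We use fields whose in-plane block has the form
\begin{equation}\label{eq:form}
G''=E(x_2)-x_3A(x_2),\qquad A=\begin{pmatrix}\kappa&\tau\\ \tau&\gamma(x_2)\end{pmatrix},\qquad \kappa,\tau\in\R .
\end{equation}
The remaining entries of $G$ are free. For any $G\in H$ we set $k(G)=-12\int_\omega x_3(G_{11},G_{12})$, which equals $(\kappa,\tau)$ for fields of the form \eqref{eq:form}. Gauss's equation singles out the manifold
\[
\M=\{G\in H\text{ of the form \eqref{eq:form}}:\ \partial_2^2E_{11}=-\lambda\det A\}.
\]
Its tangent space $T_G\M$ consists of the fields $\hat G$ of the form \eqref{eq:form} with $\partial_2^2\hat E_{11}=-\lambda\cof A:\hat A$. The constitutive law relates a moment $m(t)\in\R^2$ to a curve $G(t)\in\M$ by
\begin{equation}\label{eq:law}
\int_\omega(\C_WG+\C_D\dot G):\hat G=m\cdot k(\hat G)\qquad\text{for all }\hat G\in T_G\M .
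\end{equation}
Lemma~\ref{lem:ode} rewrites this law as a system of equations, of which \eqref{eq:simple} is a special case.

The \emph{framed curve} with curvature $k\in L^2(I;\R^2)$ is the pair $(y,R)$ given by
\[
R'=RK(k),\quad R(0)=\Id,\qquad y'=Re_1,\quad y(0)=0 .
\]
We write $d_i=Re_i$. For a time-dependent framed curve, $s\in I$, and $\xi\in\R^2$, let $\Xi=R(t,s)K(\xi)R(t,s)^\top$ and $r(t,x_1)=\Xi\,(y(t,x_1)-y(t,s))$.\begin{definition}\label{def:1D}
A \emph{ribbon solution} with data $(G_0,v_0)$ is a field $G\in H^1(0,T;L^2(I;H))$ with $G(0)=G_0$ such that, for a.e.\ $s\in I$, the curve $G(\cdot,s)$ takes values in $\M$ and satisfies \eqref{eq:law} for a.e.\ $t$ with some $m(\cdot,s)\in L^2(0,T;\R^2)$. Moreover, with $(y,R)$ the framed curve with curvature $k(G)$,
\begin{equation}\label{eq:bal}
\int_0^T\eta\,m(t,s)\cdot\xi\dd t=\int_0^T\!\!\int_s^\ell\rho\,\dot y\cdot\partial_t(\eta r)+\eta\,(f\cdot r+g\cdot\Xi d_2)\dd x_1\dd t+\rho\,\eta(0)\int_s^\ell v_0\cdot r(0)\dd x_1
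\end{equation}
for all $\xi\in\R^2$ and $\eta\in C_c^\infty([0,T))$.
\end{definition}

Equation \eqref{eq:bal} is the weak form of \eqref{eq:kirchhoff} with $n=\mathsf m=0$ at $x_1=\ell$. The reactions $n$ and $\mathsf m\cdot d_3$ have been eliminated.

\begin{proposition}[Initial data]\label{prop:data}
For every $G_0\in L^2(I;H)$ with values in $\M$ there are admissible $y_h^0$ that satisfy the first two conditions in \eqref{eq:data}.
\end{proposition}

\subsection{Main convergence results}

\begin{theorem}[From three dimensions to one]\label{thm:main}
Assume \eqref{eq:scal} and \eqref{eq:ass}. Let $y_h$ be weak solutions whose data satisfy \eqref{eq:data}. If $\rho>0$, assume also \eqref{K}. Then $G_0$ takes values in $\M$, and there is a ribbon solution $G$ with data $(G_0,v_0)$ and framed curve $(y,R)$ such that, along a subsequence,
\[
G_h\wto G\ \text{ in }H^1(0,T;L^2(\Omega)),\qquad (y_h,\nabla_hy_h)\to(y,R)\ \text{ in }C([0,T];L^2(\Omega)).
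\]
If $\rho>0$, then also $\dot y_h\to\dot y$ strongly in $L^2((0,T)\times\Omega)$.
\end{theorem}

Together with Propositions~\ref{prop:ex} and~\ref{prop:data}, this shows in particular that ribbon solutions exist on $[0,T]$ for all data.

\begin{theorem}[The quasistatic case]\label{thm:qs}
In the situation of Theorem~\ref{thm:main}, let $\rho=0$ and $G_0\in L^\infty(I;H)$. Then the ribbon solution is unique, the whole family converges, and $G_h\to G$ strongly in $H^1(0,T;L^2(\Omega))$.
\end{theorem}

\begin{theorem}[The evolution does not follow the $\Gamma$-limit]\label{thm:gap}
Let $\lambda>0$ and $\rho=0$, let $\C_W$ and $\C_D$ be isotropic, and let $\Lambda>1$. There is a smooth couple $g$ with the following property. For $f=0$, every family of weak solutions starting from the undeformed state converges to the same limit $(y,R)$, and there are admissible $\tilde y_h$ with $(\tilde y_h,\nabla_h\tilde y_h)\to(y(T),R(T))$ in $L^2(\Omega)$ and
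\[
\liminf_{h\to0}\cE_h(y_h(T))>\Lambda\,\limsup_{h\to0}\cE_h(\tilde y_h).
\]
\end{theorem}

\section{Geometric rigidity}\label{sec:rig}

An integration by parts in $x_2$ gives
\begin{equation}\label{eq:couple}
12h^{-1}\int_\omega x_2\,y_h=6\int_\omega(\tfrac14-x_2^2)F_he_2 .
\end{equation}
The load terms in \eqref{eq:ei} are therefore bounded by $C(1+\sup_t\|F_h\|)$. Since $|F_h|^4\le C(1+\delta^2|G_h|^2)$, we obtain
\begin{equation}\label{eq:apriori}
\sup_t\Big(\rho\|\dot y_h\|^2+\|G_h\|^2+\frac\zeta{\delta^2}\|\nabla_h^2y_h\|_{L^p}^p\Big)+\int_0^T\|\dot G_h\|^2\dd t\le C .
\end{equation}
We also have the pointwise bounds $\dist(F_h,SO(3))\le2\delta|G_h|$ and $|\Sigma_h|\le C(|G_h|+|\dot G_h|)$.

The next lemma is the standard consequence of the rigidity estimate of \cite{FJM1} on cubes of side $\delta$; see \cite[Theorem 6]{FJM2} and \cite[Theorem 3.2, Lemma 3.3]{FMP1}.

\begin{lemma}\label{lem:FJM}
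There are universal constants $c_0,C$ with the following property. Let $D=J\times(-\frac h2,\frac h2)\times(-\frac\delta2,\frac\delta2)$, where $J$ is an interval and $\delta\le h\le|J|$. If $w\in H^1(D;\R^3)$ and $\int_D\dist^2(\nabla w,SO(3))\le c_0\delta^3$, then there is $R\in H^1(D;SO(3))$, independent of the third variable, with
\[
\int_D|\nabla w-R|^2+\delta^2|\nabla R|^2\le C\int_D\dist^2(\nabla w,SO(3)).
\]
\end{lemma}

If $\|G_h\|\le C$, then $\int_{\Omega_h}\dist^2(\nabla w,SO(3))\le Ch\delta^3$. Hence the lemma applies to the beam and to its segments.

Around a point $s\in I$ we use the variables $X=((x_1-s)/h,x_2,x_3)$ and $X'=(X_1,X_2)$. We set $S_L=(-L,L)\times(-\hf,\hf)$ and $Z_L=(-L,L)\times\omega$, and we write $S$ for the infinite strip $S_\infty$. Norms on $Z_L$ refer to ${\rm d}X$, and $\langle\cdot\rangle_s$ is the mean over $Z_{1/2}$.

\begin{lemma}[The beam]\label{lem:global}
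Let $y_h$ be admissible with $G_h\wto G$ in $L^2(\Omega)$, and let $(y,R)$ be the framed curve with curvature $k(G)$. Then $(y_h,F_h)\to(y,R)$ in $L^2(\Omega)$, and $(\langle y_h\rangle_s,\langle F_h\rangle_s)\to(y(s),R(s))$ for every $s\in I$.
\end{lemma}

\begin{proof}
Extend $y_h$ by $(x_1,hx_2,\delta x_3)$ for $-1<x_1<0$. Lemma~\ref{lem:FJM} yields rotations $R_h(x_1,x_2)$ such that $\nabla_hR_h$ and $B_h=(F_h-R_h)/\delta$ are bounded in $L^2$. Along a subsequence, $R_h\to R(x_1)$ in $L^2$ with $R(0)=\Id$. Moreover $\partial_1R_h\wto R'$, $h^{-1}\partial_2R_h\wto R\tilde K$ with $\tilde K$ skew, and $B_h\wto B$. From $G_h=\sym(R_h^\top B_h)+\frac\delta2B_h^\top B_h$ we get $G=\sym(R^\top B)$.

Since $F_h$ is a scaled gradient and $\delta/h\to0$, the equality of mixed derivatives gives in the limit
\[
R'e_2=R\tilde Ke_1,\qquad \partial_3Be_1=R'e_3,\qquad \partial_3Be_2=R\tilde Ke_3 .
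\]
By the first identity, $R^\top R'=K(k)$ for some $k$, and $\tilde K_{31}=k_2$. The other two give $\partial_3(G_{11},G_{12})=-k$. Thus $k=k(G)$, and the whole family converges. The means of $R_h$ and $y_h$ over $\omega$ are bounded in $H^1(I)$ and so converge uniformly. Finally, $|\langle F_h-R_h\rangle_s|\le C\delta h^{-1/2}$.
\end{proof}

Let $Q_h=Q_h(s)$ be the rotation nearest to $\langle F_h\rangle_s$, and let $c_h=\langle y_h\rangle_s$. The local displacement and the local gradient are
\[
u_h=Q_h^\top(y_h-c_h)-(hX_1,hX_2,\delta X_3),\qquad \hat F_h=Q_h^\top F_h .
\]

\begin{lemma}[A segment]\label{lem:cell}
Let $L\ge1$, $(s-Lh,s+Lh)\subset I$, and let $y_h$ be admissible with $\|G_h\|\le C$. For small $h$, the rotation $Q_h$ is well defined and is a Lipschitz function of $\langle F_h\rangle_s$. Moreover,
\begin{equation}\label{eq:cellbd}
\|\hat F_h\|_{L^4(Z_L)}\le C_L,\qquad h\|\hat F_h-\Id\|_{L^2(Z_L)}+\|u_h\|_{H^1(Z_L)}\le C_Lh^2\|G_h\|_{L^2(Z_L)} .
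\end{equation}
If $G_h\wto G$ in $L^2(Z_L)$, then there are $v\in H^2(S_L)$ and $E\in L^2(S_L)$ with
\begin{equation}\label{eq:S1}
G''=E-X_3A,\qquad A=\nabla^2v,\qquad \curl\curl E=-\lambda\det A .
\end{equation}
If $v$ is normalized by $\langle v\rangle_s=0$ and $\langle\nabla v\rangle_s=0$, then $\hat F_h\to\Id$ and $u_h/\delta\to\lambda ve_3$ in $L^4(Z_L)$.
\end{lemma}

\begin{proof}
Put $a=\|G_h\|_{L^2(Z_L)}\le Ch^{-1/2}$. Lemma~\ref{lem:FJM} on the segment gives $R_h(X')$ with $\|F_h-R_h\|_{L^2}\le C\delta a$ and $\|\nabla_XR_h\|_{L^2}\le Cha$. By Poincar\'e's inequality, $\dist(\langle F_h\rangle_s,SO(3))\le Cha\le Ch^{1/2}$ and $\|R_h-Q_h\|_{H^1}\le C_Lha$. We also have $\nabla_Xu_h=(\hat F_h-\Id)\,{\rm diag}(h,h,\delta)$ and $\langle u_h\rangle_s=0$. This proves \eqref{eq:cellbd}.

Now let $G_h\wto G$. Along a subsequence, $(\hat F_h-\Id)/h$ converges strongly in $L^2$ to a skew field $\mathsf K\in H^1(S_L)$. Further, $u_h/h^2\to u(X')$ in $L^4$, with $\partial_\alpha u=\mathsf Ke_\alpha$ for $\alpha=1,2$. The matrix $\langle\hat F_h\rangle_s$ is symmetric, so $\langle\mathsf K\rangle_s=0$. Hence $(u_1,u_2)$ is an infinitesimal rigid motion whose mean and mean gradient vanish, and it is zero. Thus $u=ve_3$ and $\mathsf K=K(\nabla v)$. The bound $|\hat F_h|^4\le C(1+\delta^2|G_h|^2)$ improves the convergence of $\hat F_h$ to $L^4$.

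As in the previous proof, $G=\sym B$, where $B$ is the weak limit of $Q_h^\top(F_h-R_h)/\delta$. The identity $\delta^{-1}\partial_{X_3}\hat F_he_\alpha=h^{-1}\partial_{X_\alpha}\hat F_he_3$ gives $\partial_3G''=-\nabla^2v$. Finally,
\[
G_h''=\delta^{-1}\sym(\hat F_h-\Id)''+\frac{h^2}{2\delta}\Big(\Big(\frac{\hat F_h-\Id}h\Big)^{\!\top}\frac{\hat F_h-\Id}h\Big)''.
\]
The first term is a symmetrized gradient in $X'$, and $\curl\curl$ annihilates it. The second tends to $\frac\lambda2\nabla v\otimes\nabla v$ in $L^1$. Since $\curl\curl(\nabla v\otimes\nabla v)=-2\det\nabla^2v$, we obtain \eqref{eq:S1}. The normalized $v$ is determined by $G$, so no subsequence is needed.
\end{proof}

The last lemma of this section is used only for $\rho>0$ and in the appendix. For a framed curve we define the linearization of the map $k\mapsto y$ by
\[
(\mathcal Ja)(x_1)=\int_0^{x_1}R(s)K(a(s))R(s)^\top\big(y(x_1)-y(s)\big)\dd s,\qquad a\in L^2(I;\R^2).
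\]

\begin{lemma}[Velocities]\label{lem:korn}
Assume \eqref{K} and \eqref{eq:apriori}. For small $h$, a.e.\ $t$, and all $x_1\in I$, $s\in(h,\ell-h)$,
\begin{equation}\label{eq:velbd}
\|\nabla_h\dot y_h\|+\|\dot y_h(x_1,\cdot)\|_{L^2(\omega)}+|\dot c_h(s)|+|\dot Q_h(s)|\le C\|\dot G_h\| .
\end{equation}
If $F_h\to R$ in $C([0,T];L^2)$ for framed curves with curvature in $C([0,T];L^2)$, then there are $a_h$, bounded in $L^2((0,T)\times I)$, with $\dot y_h-\mathcal Ja_h\to0$ in $L^2((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Angular velocity.} Let $D\subset\Omega_h$ be a cube of side $\delta$, and let $Q_D$ be the rotation from \eqref{K}. Since $\nabla w$ is close to $Q_D$, there is $\sigma_D\in\R^3$ such that $z=\dot w-\sigma_D\times w$ satisfies $\skw\int_DQ_D^\top\nabla z=0$. We have $\sym(\nabla w^\top\nabla z)=\delta\dot G_h$. Korn's inequality for $Q_D^\top z$ and an absorption argument give $\|\nabla z\|_{L^2(D)}\le C\delta\|\dot G_h\|_{L^2(D)}$. If $D$ has a face on the clamped end, this holds with $\sigma_D=0$.

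If two cubes overlap in a fixed fraction of their volume, then $\delta^3|\sigma_D-\sigma_{D'}|^2\le C\delta^2\int_{D\cup D'}|\dot G_h|^2$. A partition of unity in the first two variables thus yields $\sigma_h(x_1,x_2)$, vanishing at $x_1=0$, with
\begin{equation}\label{eq:sigma}
\delta^{-1}\|\nabla_h\dot y_h-\sigma_h\times F_h\|+\|\nabla_h\sigma_h\|\le C\|\dot G_h\| .
\end{equation}
Integration in $x_1$ bounds $\sigma_h$ and $\dot y_h$ in $L^2$ of each cross-section. As $F_h$ is bounded and $\delta^2\le h$, this gives \eqref{eq:velbd}.

\emph{Step 2: The constraint.} Take $\chi\in C_c^\infty(-\hf,\hf)$ with integral one, and put $\bar\sigma=\int\chi\sigma_h\dd x_2$. By \eqref{eq:sigma} and $F_h\to R$,
\[
\dot y_h=\int_0^{x_1}\bar\sigma\times d_1\dd s+o(1)\|\dot G_h\|=\int_0^{x_1}\bar\sigma'(s)\times\big(y(x_1)-y(s)\big)\dd s+o(1)\|\dot G_h\|\quad\text{in }L^2(\Omega).
\]
The components of $\bar\sigma'$ along $d_1$ and $d_2$ produce $\mathcal Ja_h$ with $a_h=(-\bar\sigma'\cdot d_2,\bar\sigma'\cdot d_1)$. It remains to discard the third component.

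Let $\vartheta\in H^1_0(I)$ and $\Theta=\chi\vartheta d_1$. Test the equality of the mixed derivatives in $x_1,x_2$ of $\dot y_h$ with $\Theta$, and that of $y_h$ with $\Theta\times\sigma_h$. By \eqref{eq:sigma},
\[
\Big|\int_\Omega(\Theta\times\partial_1\sigma_h)\cdot F_he_2-(\Theta\times h^{-1}\partial_2\sigma_h)\cdot F_he_1\Big|\le C\frac\delta h\|\vartheta\|_{H^1}\|\dot G_h\| .
\]
Replacing $F_h$ by $R$ gives $|\int_I\vartheta\,\bar\sigma'\cdot d_3|\le o(1)\|\vartheta\|_{H^1}\|\dot G_h\|$. Since $\|\bar\sigma'\|_{L^2}\le C\|\dot G_h\|$, a cut-off near $\partial I$ extends this bound to all $\vartheta\in H^1(I)$. We apply it to the components of $s\mapsto1_{\{s<x_1\}}\,d_3(s)\times(y(x_1)-y(s))$, which are uniformly bounded in $H^1(I)$.
\end{proof}

\section{Properties of the cross-section and of the infinite strip}\label{sec:1D}

For a strain $G$ we write
\[
\Sigma=\C_WG+\C_D\dot G,\qquad N=\int_{-1/2}^{1/2}\Sigma''\dd x_3,\qquad M=-\int_{-1/2}^{1/2}x_3\Sigma''\dd x_3 .
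\]

\begin{lemma}[The cross-section]\label{lem:ode}
For $G_0\in\M$ and $m\in L^2(0,T;\R^2)$, equation \eqref{eq:law} has exactly one solution $G=\mathcal S(G_0,m)\in H^1(0,T;H)$ with values in $\M$ and $G(0)=G_0$. It depends continuously on $(G_0,m)$, and
\begin{equation}\label{eq:cellenergy}
\frac{\rm d}{{\rm d}t}\,\frac12\int_\omega\C_WG:G+\int_\omega\C_D\dot G:\dot G=m\cdot k(\dot G).
\end{equation}
Equation \eqref{eq:law} is equivalent to the following: $\Sigma e_3=0$, $N=\partial_2^2\Phi\,e_1\otimes e_1$ for some $\Phi\in H^2_0(-\hf,\hf)$, and $\bM=M-\lambda\Phi\cof A$ satisfies
\begin{equation}\label{eq:explicit}
\bM_{22}=0,\qquad \int_{-1/2}^{1/2}(\bM_{11},2\bM_{12})\dd x_2=m .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=T_0\M$. For $q\in V$ put $\mathcal N(q)=\nu\,e_1\otimes e_1$, where $\partial_2^2\nu=-\det A(q)$ and $\nu(x_2)$ is orthogonal to the affine functions. This is a bounded quadratic map from $V$ to $V^\perp$, and $\M$ is the image of $\mathcal G(q)=q+\lambda\mathcal N(q)$. As $|D\mathcal G(q)\hat q|\ge|\hat q|$, the operator $D\mathcal G^*\C_DD\mathcal G$ on $V$ has a bounded inverse that is smooth in $q$. So \eqref{eq:law} is the ordinary differential equation
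\begin{equation}\label{eq:ode}
\dot q=(D\mathcal G^*\C_DD\mathcal G)^{-1}D\mathcal G^*\big(k^*m-\C_W\mathcal G(q)\big).
\end{equation}
Its right-hand side is affine in $m$ and Lipschitz in $q$ on bounded sets. Testing with $\dot G$ gives \eqref{eq:cellenergy}, hence a bound in $H^1(0,T;H)$ and global solvability.

Variations of $\hat Ge_3$, of $\hat E_{12}$ and $\hat E_{22}$, and of the affine part of $\hat E_{11}$ give the statements on $\Sigma e_3$ and $N$. For general $\hat G\in T_G\M$ we then have
\[
\int_\omega\Sigma:\hat G=\int M:\hat A+\partial_2^2\Phi\,\hat E_{11}\dd x_2=\int\bM:\hat A\dd x_2 .
\]
Since $\hat\kappa$, $\hat\tau$, and $\hat\gamma(x_2)$ are arbitrary, \eqref{eq:law} is equivalent to \eqref{eq:explicit}.
\end{proof}

\begin{definition}\label{def:strip}
A \emph{strip solution} with moment $m\in L^2(0,T;\R^2)$ is a field $G$ that belongs to $H^1(0,T;L^2(Z_L))$ for all $L$, satisfies \eqref{eq:S1} on $S$ for every $t$, and has the following properties for a.e.\ $t$.
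\begin{itemize}
\item[(i)] $\Sigma e_3=0$, and $N=\cof\nabla^2\Phi$ for some $\Phi\in H^2_{\rm loc}(\overline S)$ with $\Phi=0$ and $\nabla\Phi=0$ on $\partial S$.
\item[(ii)] The field $\bM=M-\lambda\Phi\cof A$ satisfies $\int_S\bM:\nabla^2\psi=m\cdot\int_S\partial_1\nabla\psi$ for all $\psi\in H^2_{\rm loc}(\overline S)$ whose Hessian has bounded support.
\end{itemize}
\end{definition}

By \eqref{eq:explicit}, $\mathcal S(G_0,m)$ is a strip solution that does not depend on $X_1$. Indeed, in (ii) the integral $\int_\R\partial_1\nabla\psi\dd X_1$ does not depend on $X_2$.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Let $G$ be a strip solution with moment $m$. Assume that $G(0)=G_0$ does not depend on $X_1$ and that $\int_0^T\|\dot G\|_{L^2(Z_L)}^2\dd t\le C_0L$ for all $L\ge1$. Then $G_0\in\M$ and $G=\mathcal S(G_0,m)$.
\end{theorem}

\begin{proof}
If a Hessian $A$ does not depend on $X_1$, then $A_{11}$ and $A_{12}$ are constant. Thus \eqref{eq:S1} gives $G_0\in\M$. Let $\bar G=\mathcal S(G_0,m)$. A bar marks the quantities associated with $\bar G$, and a tilde marks differences, for example $\tilde G=G-\bar G$. Put $b=1+|\bar G|_H+|\partial_t\bar G|_H\in L^2(0,T)$. In this proof constants may depend on $\bar G$.

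By the boundary conditions in (i), we have $|\bar\Phi|\le Cb$ and
\begin{equation}\label{eq:Phi}
\sup_{X_2}|\tilde\Phi(X_1,X_2)|\le\|\tilde N(X_1,\cdot)\|_{L^2},\qquad \|\tilde\Phi\|_{L^\infty(U)}+\|\tilde\Phi\|_{H^2(U)}\le C\|\tilde N\|_{L^2(U)}
\end{equation}
on each square $U=(j,j+1)\times(-\hf,\hf)$.

\emph{Step 1: Two identities.} For integers $i<0<j$, let $D=(i,j)\times(-\hf,\hf)$, and let $U$ be the union of the two unit squares of $S$ adjacent to $D$. We write $\|\cdot\|_D$ and $\|\cdot\|_U$ for $L^2$-norms over these sets, including $X_3$ where it occurs. Put $\beta^2=\int_0^T\|\partial_t\tilde G\|_U^2\dd t$. Since $\tilde G(0)=0$,
\[
\sup_t\|\tilde G\|_U\le C\beta,\qquad \int_0^T\|\tilde\Sigma\|_U^2\dd t\le C\beta^2 .
\]
Let $\chi(X_1)$ be a cut-off function that equals $1$ on $D$ and $0$ outside $D\cup U$.

For a.e.\ $t$ we can write $\partial_t\tilde A=\nabla^2z$. Let $\psi=z$ on $D$. On each side of $D$ let $\psi=l+\chi(z-l)$, where $l$ is the affine function closest to $z$ on the adjacent square. Then $\|\nabla^2\psi\|_U\le C\|\partial_t\tilde A\|_U$. Both solutions have the same moment, so (ii) gives $\int_S\tilde\bM:\nabla^2\psi=0$. Hence
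\begin{equation}\label{eq:id1}
\int_D\tilde\bM:\partial_t\tilde A=r_1,\qquad \tilde\bM=\tilde M-\lambda\tilde\Phi\cof A-\lambda\bar\Phi\cof\tilde A,
\end{equation}
with $|r_1|\le C\big((1+\beta)\|\tilde\Sigma\|_U+b\beta\big)\|\partial_t\tilde G\|_U$.

Next we differentiate the last equation of \eqref{eq:S1} in time, subtract the same equation for $\bar G$, and test with $\chi\tilde\Phi\in H^2_0(S)$. This gives
\begin{equation}\label{eq:id2}
\int_D\tilde N:\partial_t\tilde E+\lambda\tilde\Phi\big(\cof A:\partial_t\tilde A+\cof\tilde A:\partial_t\bar A\big)=r_2,
\end{equation}
with $|r_2|\le C\|\tilde\Sigma\|_U\big((1+\beta)\|\partial_t\tilde G\|_U+b\beta\big)$. In total, $\int_0^T|r_1|+|r_2|\dd t\le C(\beta^2+\beta^3)$.

\emph{Step 2: Relative dissipation.} Since $\tilde\Sigma e_3=0$, the $X_3$-integral of $\tilde\Sigma:\partial_t\tilde G$ equals $\tilde N:\partial_t\tilde E+\tilde M:\partial_t\tilde A$. We add \eqref{eq:id1} and \eqref{eq:id2}. The two terms containing $\tilde\Phi\cof A$ cancel, and they are the only ones that are cubic in the difference. What remains is
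\[
\int_{D\times(-\frac12,\frac12)}\tilde\Sigma:\partial_t\tilde G=\lambda\int_D\big(\bar\Phi\cof\tilde A:\partial_t\tilde A-\tilde\Phi\cof\tilde A:\partial_t\bar A\big)+r_1+r_2 .
\]
By \eqref{eq:Phi} and H\"older's inequality in $X_2$, the integral on the right is at most $Cb\|\tilde G\|_D(\|\tilde G\|_D+\|\partial_t\tilde G\|_D)$. As $\C_D$ is positive definite,
\[
\|\partial_t\tilde G\|_D^2\le Cb^2\|\tilde G\|_D^2+C(|r_1|+|r_2|).
\]
We use $\|\tilde G(t)\|_D^2\le T\int_0^t\|\partial_t\tilde G\|_D^2$ and Gronwall's lemma to obtain
\begin{equation}\label{eq:SV}
\int_0^T\|\partial_t\tilde G\|_D^2\dd t\le C(\beta^2+\beta^3),
\end{equation}
where $C$ does not depend on $i$ and $j$.

\emph{Step 3: Conclusion.} By the growth assumption, $\beta$ stays bounded along suitable sequences $i\to-\infty$, $j\to\infty$. Then \eqref{eq:SV} shows that $\partial_t\tilde G$ is square integrable on the whole strip. But this forces $\beta\to0$, and a second application of \eqref{eq:SV} gives $\partial_t\tilde G=0$.
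\end{proof}

\section{Passage to the one-dimensional limit}\label{sec:limit}

Let $y_h$ be as in Theorem~\ref{thm:main}. By \eqref{eq:apriori} we may assume that $G_h\wto G$ in $H^1(0,T;L^2(\Omega))$. Then $G_h(t_h)\wto G(t)$ whenever $t_h\to t$. Lemma~\ref{lem:global} gives
\begin{equation}\label{eq:conv}
(y_h,F_h)\to(y,R)\ \text{ in }C([0,T];L^2(\Omega)),\qquad (c_h,Q_h)(t,s)\to(y,R)(t,s)\ \text{ for all }t,s,
\end{equation}
where $(y,R)$ is the framed curve with curvature $k(G)$.

\subsection{Test functions}
Fix $L\ge1$ and $s\in(Lh,\ell-Lh)$. Functions of $X$ are differentiated with $\nabla_h=(h^{-1}\partial_{X_1},h^{-1}\partial_{X_2},\delta^{-1}\partial_{X_3})$. For a smooth vector field $z(X)$ and a smooth skew matrix field $B(X')$, we set
\[
\varphi_h=Q_h(z+Bu_h).
\]
We make three choices. In each of them, $z$ and $B$ vanish for $X_1\le-L$.
\begin{itemize}
\item[(a)] $z=\delta^2\vartheta(X)$ and $B=0$, where $\vartheta=0$ for $X_1\ge L$.
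\item[(b)] $z=\delta h\,U(X')$ and $B=\delta\skw\nabla U$, where $U$ is $\R^2$-valued and $\sym\nabla U=0$ for $X_1\ge L$.
\item[(c)] $z=h^2\psi(X')e_3-h\delta X_3\nabla\psi(X')$ and $B=hK(\nabla\psi)$, where $\psi=\xi\cdot X'+\psi_0$ for $X_1\ge L$.
\end{itemize}
For $X_1\ge L$ we have $\nabla_hz=B$ with $B$ constant. There $\varphi_h$ is an infinitesimal rigid motion of the deformed beam. For $\eta\in C_c^\infty([0,T))$, the function $\eta\varphi_h$ may be used in \eqref{eq:weak}; if $\rho>0$, this follows from \eqref{eq:velbd}.

Let $(\nabla_hB)u_h$ be the matrix whose columns are the scaled derivatives of $B$ applied to $u_h$. Then
\[
Q_h^\top\nabla_h\varphi_h=(\nabla_hz-B)+(\nabla_hB)u_h+B\hat F_h .
\]
The last term does no work, because $\hat F_h\Sigma_h\hat F_h^\top$ is symmetric. Dividing \eqref{eq:weak} by $h$, we obtain
\begin{equation}\label{eq:local}
\int_0^T\eta\Big(\int_{Z_L}\hat F_h\Sigma_h:\frac{\nabla_hz-B+(\nabla_hB)u_h}{\delta}\dd X+\mathsf p_h\Big)\dd t=\frac1h\cL_h(\eta\varphi_h),
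\end{equation}
where $\mathsf p_h(t)$ is the contribution of $P$. We claim that
\begin{equation}\label{eq:hyper}
|\mathsf p_h|\le o(1)\big(1+\zeta\delta^{-2}\|\nabla_h^2y_h\|^p_{L^p(Z_L)}\big).
\end{equation}
By the frame indifference of $P$, the term $Q_hBQ_h^\top\nabla_h^2y_h$ in $\nabla_h^2\varphi_h$ does no work either. The remaining terms are supported in $Z_L$ and bounded by $C(1+|F_h|+|u_h|/h)$. The means of $F_h$ over cubes of side $\delta$ are bounded by \eqref{eq:apriori}. Poincar\'e's inequality on these cubes and on $Z_L$ thus gives
\[
\|F_h\|_{L^p(Z_L)}+h^{-1}\|u_h\|_{L^p(Z_L)}\le C\big(1+\delta\|\nabla_h^2y_h\|_{L^p(Z_L)}\big).
\]
Now \eqref{eq:hyper} follows from H\"older's inequality and $\zeta/\delta^2\to0$.

Next we examine the right-hand side of \eqref{eq:local}. In case (c), write
\[
\varphi_h/h=r_h+\varrho_h,\qquad r_h=1_{\{x_1>s\}}\,Q_hK(\xi)Q_h^\top(y_h-c_h).
\]
The remainder $\varrho_h$ vanishes for $X_1\le-L$, equals $h\psi_0Q_he_3$ for $X_1\ge L$, and is bounded by $C(h+|u_h|)$ on $Z_L$. By \eqref{eq:cellbd} and \eqref{eq:velbd}, uniformly in $s$,
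\begin{equation}\label{eq:rem}
\|\varrho_h\|+\Big|\int_\Omega f_h\cdot\varrho_h\Big|\le Ch,\qquad \|\dot\varrho_h\|\le Ch^{1/2}\|\dot G_h\|\quad\text{if }\rho>0 .
\end{equation}
Here we used that the couple has zero resultant on each cross-section. Also, $\cL_h(\eta r_h)$ is bounded by \eqref{eq:couple} and \eqref{eq:velbd}. In cases (a) and (b), $\varphi_h/h$ is $\delta/h$ times a field with the same structure: a rotation about $c_h$ on $\{x_1>s\}$ plus a remainder as in \eqref{eq:rem}. Hence
\begin{equation}\label{eq:rhs}
\frac1h\cL_h(\eta\varphi_h)=\begin{cases}o(1)&\text{in cases (a) and (b)},\\ \cL_h(\eta r_h)+o(1)&\text{in case (c)}.\end{cases}
\end{equation}

\subsection{The balance of moments}

\begin{lemma}\label{lem:vel}
If $\rho>0$, then $\dot y_h\to\dot y$ in $L^2((0,T)\times\Omega)$. For all $\rho\ge0$ and $s\in I$, the quantity $\cL_h(\eta r_h)$ converges to the right-hand side of \eqref{eq:bal}.
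\end{lemma}

\begin{proof}
Let $\rho>0$. Fix $\xi\in\R^2$, a function $\psi$ as in (c), and $a\in C_c^\infty(I)$. Denote the corresponding field at the point $s$ by $\varphi_h^s$, and put
\[
\pi_h(t)=\frac1h\int_Ia(s)\int_\Omega\dot y_h\cdot\varphi_h^s\dd x\dd s .
\]
This function is uniformly bounded, and \eqref{eq:local} expresses its time derivative. By \eqref{eq:cellbd} and $h^2\le C\delta$, the integral over $Z_L$ in \eqref{eq:local} is at most
\[
C\|\hat F_h\|_{L^4}\|\Sigma_h\|_{L^2}\big(1+\|u_h/\delta\|_{L^4}\big)\le C\big(1+\|G_h\|_{L^2(Z_L)}^2+\|\dot G_h\|_{L^2(Z_L)}^2\big).
\]
After integration in $s$, this is bounded in $L^1(0,T)$. The same is true of the other terms, by \eqref{eq:hyper}, \eqref{eq:rem}, and \eqref{eq:velbd}. So $\pi_h$ is bounded in $BV(0,T)$ and precompact in $L^2(0,T)$.

By \eqref{eq:conv} and \eqref{eq:rem}, $\pi_h-\int_\Omega\dot y_h\cdot\mathcal J(a\xi)\to0$ in $L^2(0,T)$. Thus $\mathcal J^*\dot y_h$ converges strongly in $L^2(0,T)$ when tested with $a\xi$. It is also bounded in $L^\infty(0,T;H^1(I))$. Hence $\mathcal J^*\dot y_h\to\mathcal J^*\dot y$ strongly in $L^2((0,T)\times I)$. Take $a_h$ from Lemma~\ref{lem:korn}, and let $a_0$ be a weak limit. Then $\dot y=\mathcal Ja_0$, and
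\[
\int_0^T\|\dot y_h-\dot y\|^2\dd t=\int_0^T\!\!\int_I\mathcal J^*(\dot y_h-\dot y)\cdot(a_h-a_0)+o(1)\to0 .
\]

We turn to $\cL_h(\eta r_h)$. The load terms and the initial term converge by \eqref{eq:conv} and \eqref{eq:couple}. For $\rho>0$, the functions $\dot c_h(\cdot,s)$ and $\dot Q_h(\cdot,s)$ converge weakly in $L^2(0,T)$ by \eqref{eq:velbd}. So $\dot r_h\wto1_{\{x_1>s\}}\dot r$ in $L^2((0,T)\times\Omega)$. The inertial term converges because $\dot y_h$ converges strongly.
\end{proof}

\subsection{Blow-up}
Extend all integrands by zero outside $I$, and let $e_h^*$ be the maximal function of
\[
e_h(x_1)=\int_0^T\!\!\int_\omega|G_h|^2+|\dot G_h|^2+\zeta\delta^{-2}|\nabla_h^2y_h|^p .
\]
By \eqref{eq:apriori},
\begin{equation}\label{eq:max}
|\{e_h^*>C_0\}|\le C/C_0\qquad\text{for all }C_0>0 .
\end{equation}
Put $G_h^s(t,X)=G_h(t,s+hX_1,X_2,X_3)$. By \eqref{eq:data} and the continuity of translations, $\int_I\|G_h^s(0)-G_0(s)\|^2_{L^2(Z_L)}\dd s\to0$. We pass to a subsequence such that, for all $s$ in a set $I_0\subset I$ of full measure, $G_h^s(0)\to G_0(s)$ in $L^2(Z_L)$ for every $L$.

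\begin{proposition}\label{prop:blow}
Let $s\in I_0$, and suppose that $e_h^*(s)\le C_0$ along some subsequence. Then $G_0(s)\in\M$, and there is a unique $m(\cdot,s)\in L^2(0,T;\R^2)$ that satisfies \eqref{eq:bal}. Along that subsequence, $G_h^s\wto\mathcal S(G_0(s),m(\cdot,s))$ in $H^1(0,T;L^2(Z_L))$ for every $L$.
\end{proposition}

\begin{proof}
The squared norm of $G_h^s$ in $H^1(0,T;L^2(Z_L))$ is at most $2C_0L$. Let $G^\infty$ be a weak limit point. It has the growth required in Theorem~\ref{thm:liouville}, and $G^\infty(0)=G_0(s)$. We show that it is a strip solution, and we denote its associated fields by $E,A,v,\Sigma,N,M$.

For every $t$ we have $G_h^s(t)\wto G^\infty(t)$, with bounds that are uniform in $t$. Lemma~\ref{lem:cell} gives \eqref{eq:S1} and, by dominated convergence,
\[
\hat F_h\to\Id,\qquad u_h/\delta\to\lambda ve_3\qquad\text{in }L^4((0,T)\times Z_L).
\]
Since $\delta G_h^s\to0$ in measure, \eqref{eq:ass} yields $\Sigma_h\wto\Sigma=\C_WG^\infty+\C_D\dot G^\infty$ in $L^2((0,T)\times Z_L)$.

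The quotient $(\nabla_hz-B+(\nabla_hB)u_h)/\delta$ in \eqref{eq:local} converges in $L^4$. Its limits in cases (a), (b), (c) are
\[
\partial_3\vartheta\otimes e_3,\qquad \sym\nabla U,\qquad -(X_3+\lambda v)\nabla^2\psi .
\]
We pass to the limit in \eqref{eq:local}, using \eqref{eq:hyper}, \eqref{eq:rhs}, and Lemma~\ref{lem:vel}. Case (a) gives $\Sigma e_3=0$. Case (b) gives
\begin{equation}\label{eq:N}
\int_SN:\sym\nabla U=0\qquad\text{for a.e.\ }t .
\end{equation}
Case (c) shows that $\int_0^T\eta\int_S(M-\lambda vN):\nabla^2\psi$ equals the right-hand side of \eqref{eq:bal}. The inner integral belongs to $L^2(0,T)$. Hence $m(\cdot,s)$ exists, and
\begin{equation}\label{eq:M}
\int_S(M-\lambda vN):\nabla^2\psi=m(t,s)\cdot\xi=m(t,s)\cdot\int_S\partial_1\nabla\psi\qquad\text{for a.e.\ }t .
\end{equation}

Extend $N$ by zero to $\R^2$. By \eqref{eq:N} it is divergence free. Therefore
\[
\Phi(X')=\int_{-\infty}^{X_2}(X_2-\sigma)N_{11}(X_1,\sigma)\dd\sigma
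\]
satisfies $\cof\nabla^2\Phi=N$ and lies in $H^2_{\rm loc}(\R^2)$. It vanishes for $X_2<-\hf$. In \eqref{eq:N} we may take $U=\theta(X_1)e_1$ with $\theta'\in C_c^\infty(\R)$, and $U=(-X_2\theta',\theta)$ with $\theta''\in C_c^\infty(\R)$. These choices give $\int N_{11}\dd X_2=\int X_2N_{11}\dd X_2=0$. So $\Phi$ also vanishes for $X_2>\hf$, and Definition~\ref{def:strip}(i) holds.

The field $\cof\nabla^2\psi$ is divergence free and has bounded support. Two integrations by parts give $\int_SvN:\nabla^2\psi=\int_S\Phi\cof A:\nabla^2\psi$. Thus \eqref{eq:M} is Definition~\ref{def:strip}(ii) for smooth $\psi$ that vanish on the left. The general case follows by subtracting an affine function and by density.

Theorem~\ref{thm:liouville} now identifies $G^\infty$. Since $m(\cdot,s)$ is determined by \eqref{eq:bal}, all limit points agree.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

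\begin{proof}[Proof of Theorem~\ref{thm:main}]
The convergence statements are contained in \eqref{eq:conv} and Lemma~\ref{lem:vel}. It remains to show that $G$ is a ribbon solution.

By \eqref{eq:max} and Fatou's lemma, $\liminf_he_h^*(s)<\infty$ for a.e.\ $s$. So Proposition~\ref{prop:blow} defines $m(\cdot,s)$ and $\bar G(\cdot,s)=\mathcal S(G_0(s),m(\cdot,s))$ for a.e.\ $s$. These functions are measurable in $s$, by \eqref{eq:bal} and the continuity of $\mathcal S$. We claim that $G=\bar G$. Fix $\vartheta\in L^2(0,T;H)$ and put
\[
a_h(s)=\int_0^T\!\!\int_{Z_{1/2}}G_h^s:\vartheta,\qquad \bar a(s)=\int_0^T\!\!\int_\omega\bar G(t,s):\vartheta .
\]

Suppose that $a_h$ does not converge to $\bar a$ in measure. By \eqref{eq:max} there are $\varepsilon,C_0>0$ such that the sets $\{|a_h-\bar a|>\varepsilon,\ e_h^*\le C_0\}$ have measure at least $\varepsilon$ along a subsequence. Then some $s\in I_0$ lies in infinitely many of them, which contradicts Proposition~\ref{prop:blow}.

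On the other hand, $a_h\wto\int_0^T\int_\omega G:\vartheta$ weakly in $L^2(I)$. The two limits coincide. Letting $\vartheta$ run through a countable dense set, we obtain $G=\bar G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
For $\rho=0$, equation \eqref{eq:bal} expresses $m(t,\cdot)$ through the framed curve at time $t$. This expression is uniformly bounded, and it is a Lipschitz function of $k(t)$ in $L^\infty(I)$. By \eqref{eq:cellenergy}, every ribbon solution is bounded in $L^\infty((0,T)\times I;H)$. For two solutions, \eqref{eq:ode} therefore gives
\[
\|q_1-q_2\|_{L^\infty(I;H)}(t)\le C\int_0^t\|q_1-q_2\|_{L^\infty(I;H)} .
\]
This proves uniqueness, and hence convergence of the whole family.

We have $\dot y=\mathcal J\dot k$ and $\dot d_2(x_1)=\big(\int_0^{x_1}RK(\dot k)R^\top\dd s\big)d_2(x_1)$. So \eqref{eq:bal} yields $\int_Im\cdot\dot k=\int_If\cdot\dot y+g\cdot\dot d_2$. Integrating \eqref{eq:cellenergy}, we find
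\[
\frac12\int_\Omega\C_WG(T):G(T)+\int_0^T\!\!\int_\Omega\C_D\dot G:\dot G=\frac12\int_\Omega\C_WG_0:G_0+\int_0^T\!\!\int_If\cdot\dot y+g\cdot\dot d_2 .
\]
By \eqref{eq:data}, \eqref{eq:couple}, and \eqref{eq:conv}, the right-hand side of \eqref{eq:ei} at $t=T$ converges to the right-hand side of this identity.

Both terms on the left of \eqref{eq:ei} are lower semicontinuous. For the energy, use a Taylor expansion on $\{|G_h|\le\delta^{-1/2}\}$. For the dissipation, note that $\V(\delta G_h)^{1/2}\dot G_h\wto\C_D^{1/2}\dot G$. Hence both terms converge, and the last convergence is strong. Since $\V(\delta G_h)^{-1/2}$ converges boundedly in measure, $\dot G_h\to\dot G$ in $L^2((0,T)\times\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Step 1: A twisting solution.} Choose $0\ne\tau_0\in C_c^\infty(I)$, and put $\tau(t,x_1)=\alpha t\tau_0(x_1)$ with $\alpha>0$. Let $\nu(x_2)=\hf x_2^2-\frac1{24}$, which is orthogonal to the affine functions. Define
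\[
G_{11}=\lambda\tau^2\nu,\qquad G_{12}=-x_3\tau,\qquad G_{13}=G_{23}=0,\qquad G_{22}=G_{33}=b(t,x_1)\nu .
\]
This field takes values in $\M$, with $\kappa=\gamma=0$. By isotropy, $\Sigma_{22}=\Sigma_{33}$, and the condition $\Sigma_{33}=0$ is a linear differential equation for $b$ in $t$. Its leading coefficient is positive because $\C_D$ is positive definite. We solve it with $b(0)=0$.

Then $\Sigma e_3=0$, the field $N$ is a multiple of $\nu\,e_1\otimes e_1$, and $M_{11}=M_{22}=0$. By Lemma~\ref{lem:ode}, the law \eqref{eq:law} holds with $m=(0,m_2)$, where $m_2$ is smooth and has compact support in $x_1$. The framed curve has $y=x_1e_1$. With $g=-(\partial_1m_2)\,d_3$, equation \eqref{eq:bal} holds as well.

By Theorem~\ref{thm:qs}, $G$ is the limit of every family of weak solutions. Since $\int\nu^2=\frac1{720}$,
\[
\liminf_{h\to0}\cE_h(y_h(T))\ge c\|G(T)\|^2\ge\frac{c\lambda^2}{720}\int_I\tau(T)^4\dd x_1 .
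\]

\emph{Step 2: Competitors.} Take $\sigma_n\colon I\to\{-1,1\}$ with $\sigma_n\wto0$. Define $G_n$ by \eqref{eq:form} with $G_ne_3=0$, $E=0$, twist $\tau(T)$, and $\kappa=\gamma=\sigma_n\tau(T)$. Then $\det A=0$, so $G_n$ takes values in $\M$. Since $k(G_n)\wto(0,\tau(T))$, the framed curves converge uniformly to $(y(T),R(T))$.

Proposition~\ref{prop:data}, Lemma~\ref{lem:global}, and a diagonal argument give admissible $\tilde y_h$ with this limit and with
\[
\limsup_{h\to0}\cE_h(\tilde y_h)\le C\int_I\tau(T)^2\dd x_1 .
\]
The first bound is of order $\alpha^4$ and the second of order $\alpha^2$. It remains to take $\alpha$ large.
\end{proof}

\appendix
\section{Initial data and three-dimensional solutions}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
Write $G_0=\mathcal G(q)$ as in the proof of Lemma~\ref{lem:ode}. First replace $q$ by zero where $|G_0|_H$ is large, and then approximate it in $L^4(I;V)$. By a diagonal argument, we may thus assume that $G_0$ is smooth on $\overline\Omega$ and has compact support in $x_1$. Then
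\[
E_{11}=a+bx_2+\lambda\big(\hf\tau^2x_2^2-\kappa\phi\big),\qquad \partial_2^2\phi=\gamma,
\]
with smooth $a(x_1)$, $b(x_1)$, $\phi(x_1,x_2)$ of compact support in $x_1$. Choose $U_1,U_2$ with the same property such that
\[
\partial_2U_1=2E_{12}-\lambda\tau(x_2\partial_2\phi-\phi),\qquad \partial_2U_2=E_{22}-\tfrac\lambda2(\partial_2\phi)^2 .
\]
Let $R_h(0)=\Id$ and $R_h'=R_h\big(K(k)+\frac\delta hb\,(e_1\otimes e_2-e_2\otimes e_1)\big)$. Define the surface
\[
Y_h=\int_0^{x_1}(1+\delta a)R_he_1\dd s+R_h\big(h\delta U_1,\ hx_2+h\delta U_2,\ h^2\phi\big).
\]
Its tangent vectors satisfy
\begin{align*}
R_h^\top\partial_1Y_h&=\big(1+\delta(a+bx_2)-h^2\kappa\phi,\ -h^2\tau\phi,\ h\tau x_2+h^2\partial_1\phi\big)+O(h\delta),\\
h^{-1}R_h^\top\partial_2Y_h&=\big(\delta\partial_2U_1,\ 1+\delta\partial_2U_2,\ h\partial_2\phi\big).
\end{align*}
As $h^2/\delta\to\lambda$, the first fundamental form is $\Id+2\delta E+o(\delta)$. The unit normal is $n_h=R_h(-h\tau x_2,-h\partial_2\phi,1)+O(h^2)$, and the second fundamental form is $A+o(1)$. We set
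\[
y_h^0=Y_h+\delta x_3n_h+\delta^2R_h\int_0^{x_3}\big(2(G_0)_{13},\,2(G_0)_{23},\,(G_0)_{33}\big)\dd\sigma .
\]
This deformation is admissible for small $h$, its strain converges uniformly to $G_0$, and $\nabla_h^2y_h^0$ is bounded. Since $\zeta/\delta^2\to0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
The argument is standard for second-grade materials; compare \cite{MR,BKS}. Let $V_n$ be increasing finite-dimensional spaces whose union is dense in $\{\varphi\in W^{2,p}:\varphi=0\text{ on }\Gamma\}$. Solve the Galerkin system in $y_h^0+V_n$, with the $L^2$-projection of $v_h^0$ as initial velocity. If $\rho=0$, use the density $1/n$ and zero initial velocity. The energy identity gives solutions $y^n$ on $[0,T]$ that satisfy \eqref{eq:apriori} uniformly in $n$ and $h$.

On a cube of side $\delta$, the mean of $|F^\top F-\Id|^2$ is at most $Ch$. By Morrey's inequality, the oscillation of $F$ on this cube is at most $C(h\delta^p/\zeta)^{1/p}$. So $F$ is uniformly close to an orthogonal matrix on each cube, and $\det F>0$ by continuity in time. Thus \eqref{K} holds uniformly in $n$, and \eqref{eq:velbd} bounds $\dot y^n$ in $L^2(0,T;H^1)$.

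Fix $h$. Along a subsequence, $y^n\to y_h$ in $C([0,T];C^1(\overline\Omega))$ and $\dot y^n\wto\dot y_h$ in $L^2(0,T;H^1)$. If $\rho>0$, the functions $t\mapsto\int_\Omega\dot y^n\cdot\varphi$ are equicontinuous for each $\varphi\in\bigcup_jV_j$. Hence $\dot y^n$ converges weakly in $L^2(\Omega)$ at every time and strongly in $L^2((0,T)\times\Omega)$. We can therefore pass to the limit in all terms except the one containing $DP$.

Test with $y^n-z$, where $z\in y_h^0+C^1([0,T];V_j)$. Let $n\to\infty$, and then let $z\to y_h$ in $L^p(0,T;W^{2,p})\cap H^1(0,T;H^1)$. This gives
\[
\limsup_{n\to\infty}\int_0^T\!\!\int_\Omega DP(\nabla_h^2y^n):\nabla_h^2(y^n-y_h)\le0 .
\]
Minty's argument identifies the weak limit of $DP(\nabla_h^2y^n)$ as $DP(\nabla_h^2y_h)$. Then \eqref{eq:weak} follows by density, and \eqref{eq:ei} by lower semicontinuity.
\end{proof}

\end{document}
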